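\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Sph{{\mathbb S}}
\def\la{\lambda}
\def\La{\Lambda}
\def\vt{\vartheta}
\def\ii{{\rm i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\He}{He}

\begin{document}

\title{Critical Points of Gaussian Random Fields without Isotropy:\\ Sharp Bounds, Universality and Peak Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number and the heights of critical points of an arbitrary smooth stationary Gaussian field on $\R^N$. The expected number of index $k$ per unit volume is at most $\binom Nk(\omega/2\pi)^N$, where $\omega$ is a frequency determined by the second and fourth spectral moments. Equality holds exactly for sums of $N$ independent processes of one variable. The expected total lies between $(\omega/\sqrt{2\pi e})^N$ and $(\omega/\pi)^N$, and both constants are optimal. We give a variational formula, with an explicit error, for the joint generating function of index and height. As $N\to\infty$, the Bray--Dean law for isotropic fields holds for a sequence of stationary fields if and only if one scalar invariant tends to zero. Finally, the peak p-values obtained from Euler characteristic densities, so far justified at high thresholds, are conservative at finite thresholds for every stationary field. A version of this result holds for all fields of constant variance on manifolds.
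\end{abstract}

\noindent{\small{\bf Keywords}: Gaussian random fields; Anisotropy; Critical points; Peak height; Kac--Rice formula; Random determinants; Hermite polynomials.}

\noindent{\small{\bf Mathematics Subject Classification}: 60G15, 60G60, 60B20.}

\section{Introduction}

A stationary Gaussian process on the line has on average $\omega/\pi$ critical points per unit length, where $\omega^2$ is the ratio of its fourth and second spectral moments \cite{Rice}. The corresponding question in $\R^N$ arises in oceanography \cite{LH}, cosmology \cite{BBKS}, the physics of random landscapes \cite{F04,BD} and peak detection \cite{CS17,CWFF}. The Kac--Rice formula reduces it to the mean absolute determinant of the Hessian, restricted to a given index. The difficulty is to evaluate this mean.

For isotropic fields the Hessian is orthogonally invariant, and its eigenvalues have an explicit density. Fyodorov \cite{F04} used this to compute the expected count, and Bray and Dean \cite{BD} found its dependence on index and height for large $N$. Cheng and Schwartzman \cite{CS18} obtained formulae for all isotropic fields on Euclidean spaces and spheres; see \cite{AD,KMI} for further evaluations. They single out stationary non-isotropic fields as the main remaining problem. In two dimensions, results without isotropy go back to Longuet-Higgins \cite{LH} and have been extended in \cite{Cheng,CYC}. In high dimensions, Ben Arous, Bourgade and McKenna \cite{BBM} obtain the exponential growth of many non-invariant determinants, under structural hypotheses on the matrix. The Hessian of a general stationary field, however, depends on $\binom{N+3}{4}$ parameters and may be highly degenerate.

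To be specific, let $X$ be a centered, unit-variance, stationary Gaussian field on $\R^N$, with $C^3$ paths and with $\La=\Cov(\nabla X)$ invertible. Let $\mu_k$ be the number of critical points of index $k$ in the unit cube, and let $\mu=\sum_k\mu_k$. Define
\begin{equation}\label{omega}
\omega^2=\frac{1}{N(\det\La)^{1/N}}\,\min\big\{\Var\big(\tr(B\nabla^2X)\big):\ B>0,\ \det B=1\big\}.
\end{equation}
Our first aim is to show that this one number controls the count for every such field:
\begin{equation}\label{intro}
\E[\mu_k]\le\binom Nk\Big(\frac{\omega}{2\pi}\Big)^N,\qquad
\Big(\frac{\omega}{\sqrt{2\pi e}}\Big)^N\le\E[\mu]\le\Big(\frac\omega\pi\Big)^N .
\end{equation}
The upper bounds are attained exactly by sums of $N$ independent processes of one variable. The constant in the lower bound is approached by isotropic fields as $N\to\infty$. For $N=2$ these inequalities can be read from the elliptic integral in \cite{LH}; we know of no earlier result of this kind for $N\ge3$. Theorem \ref{Thm:bounds} also gives lower bounds for each index and comparisons of heights, and Proposition \ref{Prop:exact} gives $\E[\mu]$ exactly as an integral over a sphere.

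Our second aim is to decide when the isotropic answer is correct in high dimensions. Theorem \ref{Thm:high} expresses the generating function of index and height by a variational formula. The error is governed by a parameter $q\in(0,1]$, which measures how nearly two independent copies of the Hessian commute. The Bray--Dean law holds if and only if $q\to0$, and in that case the heights of critical points of each index concentrate at an explicit value (Corollary \ref{Cor:BD}).

Our third aim concerns the statistical motivation of \cite{CS18}. A local maximum of height $u$, selected for exceeding a threshold $v$, is commonly given the p-value
\begin{equation}\label{pvalue}
\frac{\He_{N-1}(u)\,\phi(u)}{\He_{N-1}(v)\,\phi(v)},
\end{equation}
where $\He_n$ is the monic Hermite polynomial and $\phi$ is the standard normal density \cite{CWFF}. This is known to be accurate as $v\to\infty$ \cite{CS15}. We prove that it is conservative for every stationary field as soon as $v$ exceeds the zeros of $\He_{N-1}$. For nonstationary fields, Theorem \ref{Thm:peak} gives a bound involving only a lower bound on curvature.

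Several ideas come from other areas. The minimization in \eqref{omega} is an instance of Gurvits' operator scaling \cite{Gurvits}. Mai and Speicher \cite{MS} found the same normalization, with the constant $e^{-1/2}$, for determinants of matrix-valued semicircular elements. The extremal role of product fields parallels Ball's reverse isoperimetric inequality \cite{Ball} and the role of commuting matrices in the noncommutative Khintchine inequality. Parameters similar to $q$ appear in \cite{Tropp,BBH}. The Kac--Rice integrands are the quasiconvex functions of \v Sver\'ak \cite{Sverak}. Moving two roots with a fixed sum, and using expected characteristic polynomials to locate eigenvalues, are techniques of \cite{MSS}. Bounding a variance at a maximum point is borrowed from the Hamilton--Jacobi approach to mean-field models \cite{Mourrat}.

Section \ref{sec:matrix} proves three results on Gaussian matrices, and Section \ref{sec:stationary} applies them to stationary fields. Section \ref{sec:manifold} treats peak heights on manifolds. Section \ref{sec:discussion} lists what remains open, and the Appendix contains three supporting estimates.

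\section{Spectral Gaussian Matrices}\label{sec:matrix}

For real symmetric $N\times N$ matrices, write $\ip AB=\tr(AB)$ and $\|A\|^2=\ip AA$. Put
\[
D_k(M)=|\det M|\,{\bf 1}\{M\text{ has exactly $k$ negative eigenvalues}\}.
\]
This is a continuous function of $M$. Throughout, $Z$ is a standard Gaussian variable. The zeros of $\He_N$ are $z_1<\dots<z_N$, and we set $z_0=-\infty$ and $z_{N+1}=\infty$.

\subsection{Definition and basic properties}

Call a centered symmetric Gaussian matrix $H$ \emph{spectral} if
\[
\E[H_{ij}H_{kl}]=\int_{\Sph^{N-1}}u_iu_ju_ku_l\,\sigma(du)
\]
for a finite measure $\sigma$. Call it \emph{normalized} if also $\int uu^T\sigma(du)=I$, so that $\sigma$ has mass $N$. The covariance is symmetric in all four indices. Hence the covariance operator $T$ has the three forms
\begin{equation}\label{T}
TB=\E[\ip BH H]=\E[HBH]=\int(u^TBu)\,uu^T\sigma(du).
\end{equation}
Since the determinant is affine along lines of rank one, its second differential satisfies
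\begin{equation}\label{null}
\E\big[d^2\det(M)[H,H]\big]=0\qquad\text{for every }M.
\end{equation}

\begin{lemma}\label{Lem:T}
Let $H$ be normalized. Then $TI=I$, and $T$ preserves positive semidefiniteness and positive definiteness. Moreover,
\[
\|TB\|^2\le\ip B{TB}\le\|B\|^2,\qquad(\tr B)^2\le N\ip B{TB}.
\]
\end{lemma}

\begin{proof}
The first statements follow from \eqref{T}. We have $\ip B{TB}=\int(u^TBu)^2d\sigma\le\int|Bu|^2d\sigma=\|B\|^2$, so the eigenvalues of $T$ lie in $[0,1]$. The last inequality is Cauchy--Schwarz for $\tr B=\int u^TBu\,d\sigma$.
\end{proof}

For normalized $H$, with $\tau_j$ the eigenvalues of $T$, define
\begin{equation}\label{q}
q=\frac1N\sum_j\tau_j^2=\frac1N\iint(u^Tv)^4\,\sigma(du)\sigma(dv)\in(0,1].
\end{equation}
If $H'$ is an independent copy of $H$, then $\E\|HH'-H'H\|_{\rm HS}^2=2N(1-q)$.

\subsection{Comparison with a diagonal matrix}

Let $F$ be a continuous symmetric function on $\R^N$ of polynomial growth. Call $F$ \emph{pair-convex} if $F(s+d,s-d,\la_3,\dots,\la_N)$ is a convex function of $d^2$ when the other variables are fixed. We regard $F$ also as a function of a symmetric matrix, through its eigenvalues.

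\begin{theorem}\label{Thm:diag}
Let $H$ be normalized, let $A$ be symmetric with vector of eigenvalues $a$, and let $\xi$ be a standard Gaussian vector in $\R^N$. If $F$ is pair-convex, then
\begin{equation}\label{diag}
\E[F(A+H)]\le\E[F(a+\xi)].
\end{equation}
This applies to $F(M)=D_k(M)\,w(\tr M)$ for every bounded continuous $w\ge0$. If equality holds for $F=D_k$ and $A=0$, then $H$ is almost surely diagonal in a fixed orthonormal basis.
\end{theorem}

\begin{proof}
Assume $N\ge2$, the case $N=1$ being trivial. We first show that Gaussian smoothing preserves pair-convexity. Let $g$ be continuous and convex on $[0,\infty)$, with polynomial growth, and let $b>0$. The variable $(\sqrt y+bZ)^2$ has the law of $b^2\chi^2_{1+2J}$, where $J$ is Poisson with mean $y/(2b^2)$. Differentiating the Poisson weights twice gives
\begin{equation}\label{chi}
\frac{d^2}{dy^2}\E\big[g((\sqrt y+bZ)^2)\big]=\frac1{4b^4}\E\big[g(S+V+V')-g(S+V)-g(S+V')+g(S)\big],
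\end{equation}
where $S\sim b^2\chi^2_{1+2J}$ and $V,V'\sim b^2\chi_2^2$ are independent. This is nonnegative, and it is positive unless $g$ is affine.

For $0\le t<1$ let $U(t,\la)=\E[F(\la+\sqrt{1-t}\,\xi)]$. With subscripts denoting derivatives in $\la$, put
\[
\Gamma_{jl}=U_{jj}+U_{ll}-2U_{jl}-2\,\frac{U_j-U_l}{\la_j-\la_l},
\]
extended by continuity to $\la_j=\la_l$. In the variables $\la_j=s+d$, $\la_l=s-d$ and $y=d^2$, we have $\Gamma_{jl}=U_{dd}-U_d/d=4d^2U_{yy}$. Condition on $\xi_j+\xi_l$ and on the remaining coordinates of $\xi$. Then \eqref{chi} gives $\Gamma_{jl}\ge0$.

As a function of a matrix $M$, $U$ is $C^2$, and in an eigenbasis $v_1,\dots,v_N$ of $M$,
\[
d^2U(M)[B,B]=\sum_{j,l}U_{jl}B_{jj}B_{ll}+\sum_{j\ne l}\frac{U_j-U_l}{\la_j-\la_l}B_{jl}^2;
\]
see \cite{LS}. These derivatives have polynomial growth. Take $B=H'$, a copy of $H$ independent of $M$. Given $M$, both $H'_{jj}H'_{ll}$ and $(H'_{jl})^2$ have mean
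\[
P_{jl}=\int(u^Tv_j)^2(u^Tv_l)^2\sigma(du).
\]
The matrix $(P_{jl})$ is symmetric with nonnegative entries, and its rows sum to one. Also $\partial_tU=-\frac12\sum_jU_{jj}$. Gaussian integration by parts therefore yields
\begin{equation}\label{interp}
\frac d{dt}\E\big[U(t,A+\sqrt tH)\big]=-\frac12\E\Big[\sum_{j<l}P_{jl}\Gamma_{jl}\Big]\le0 .
\end{equation}
Letting $t$ tend to $0$ and to $1$ proves \eqref{diag}.

Now fix $s,\la_3,\dots,\la_N$. As a function of $d$, $D_k$ is a nonnegative multiple of
\[
(s^2-d^2)_+{\bf 1}_{\{s>0\}},\qquad(d^2-s^2)_+\qquad\text{or}\qquad(s^2-d^2)_+{\bf 1}_{\{s<0\}},
\]
according as $k$, $k-1$ or $k-2$ of $\la_3,\dots,\la_N$ are negative. In all other cases it vanishes. Each of these functions is convex in $d^2$, and the trace does not depend on $d$. Thus $D_k\,w(\tr)$ is pair-convex.

For $F=D_k$, the function of $d^2$ just described is non-affine on a nonempty open set of $(s,\la_3,\dots,\la_N)$. Hence $\Gamma_{jl}>0$ whenever $\la_j\ne\la_l$. If equality holds with $A=0$, then \eqref{interp} forces $P_{jl}=0$ for all pairs of distinct eigenvalues of $H$, almost surely. So $H$ and $H'$ commute almost surely. The support of the law of $H$ is then a commuting family of symmetric matrices, which has a common orthonormal eigenbasis.
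\end{proof}

\subsection{Comparison with the Hermite polynomial}

\begin{lemma}\label{Lem:hermite}
Let $W$ be a centered symmetric Gaussian matrix independent of $Z$, and suppose that $W-ZI$ is spectral. Then
\[
\E[D_k(W-xI)]\ge|\He_N(x)|\qquad\text{for }z_k<x<z_{k+1}.
\]
\end{lemma}

\begin{proof}
Let $W_t$ be a matrix Brownian motion with $W_0=0$ and $W_1=W$. Put
\[
p_t(y)=e^{-(1-t)\partial_y^2/2}\det(W_t-yI),\qquad0\le t\le1,
\]
so that $p_0=(-1)^N\He_N$. By \eqref{null}, $\E\,d^2\det(M)[W,W]=-d^2\det(M)[I,I]$. It\^o's formula then shows that $p_t(x)$ is a martingale.

All zeros of $p_t$ are real. Indeed, $1\pm b\,\partial_y$ preserves real-rootedness by Rolle's theorem, and $e^{-r\partial_y^2}$ is the limit of $(1-r\partial_y^2/n)^n$.

Stop the martingale when it first vanishes, and let $\mathcal E$ be the event that it does not vanish on $[0,1]$. Optional stopping gives $|\He_N(x)|=\E[|p_1(x)|{\bf 1}_{\mathcal E}]$. On $\mathcal E$ no zero of $p_t$ crosses $x$, so $W$ has exactly $k$ eigenvalues below $x$.
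\end{proof}

\subsection{A variational formula}

Fix $\vt\in(0,\pi)$. On the closed upper half-plane let $\psi(\zeta)=|\zeta|\exp(-\cot\vt\,\arg\zeta)$, with $\arg\zeta\in[0,\pi]$. For a complex symmetric matrix $M$ with ${\rm Im}\,M\ge0$, let $\Psi(M)$ be the product of $\psi$ over its eigenvalues. On real matrices this is the generating function of the index:
\[
\Psi=\sum_{k=0}^Ne^{-\pi k\cot\vt}D_k .
\]
For real symmetric $A$, define
\begin{equation}\label{S}
S_\vt(A)=\sup_{B>0}\Big\{\log\Psi\big(A+e^{\ii\vt}TB\big)-\tfrac12\ip B{TB}\Big\}.
\end{equation}

\begin{theorem}\label{Thm:var}
If $H$ is normalized, then for every real symmetric $A$,
\[
0\le\log\E[\Psi(A+H)]-S_\vt(A)\le\frac{3Nq^{1/9}}{\sin^4\vt}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: two derivatives.} Let $s=\sin\vt$ and $c=1+\ii\cot\vt=\ii e^{-\ii\vt}/s$. When ${\rm Im}\,M>0$, we have $\log\Psi(M)={\rm Re}(c\tr\log M)$. Write $R=M^{-1}=P-\ii sQ$ with $P,Q$ real; then $Q>0$. For real symmetric $B$,
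\[
d\log\Psi[e^{\ii\vt}B]=\ip QB,\qquad d\log\Psi[B]=\ip{P+Q\cos\vt}B .
\]
For fixed $M$, \eqref{T} gives
\[
\E\,d^2\log\Psi[H,H]=-{\rm Re}\big(c\,\E\tr(RHRH)\big)=-\ip P{TP}-2\cos\vt\ip P{TQ}+s^2\ip Q{TQ}.
\]
When we add $\E(d\log\Psi[H])^2$, all terms containing $P$ cancel:
\[
\E\,d^2\Psi[H,H]=\Psi\,\ip Q{TQ}.
\]
For $Y>0$ put $M=A+\sqrt tH+e^{\ii\vt}Y$ and $L(t,Y)=\log\E[\Psi(M)]$. Let $\E^*$ denote expectation under the law reweighted by $\Psi(M)$. Since $R$ is bounded and $\Psi$ has polynomial growth, we may differentiate under the expectation:
\begin{equation}\label{HJ}
\partial_tL=\tfrac12\E^*\ip Q{TQ},\qquad\nabla_YL=\E^*[Q].
\end{equation}

\emph{Step 2: the lower bound.} Take $B>0$ and integrate \eqref{HJ} along $Y=(1-t)TB$. This gives
\begin{equation}\label{sumrule}
\log\E[\Psi(A+H)]=\log\Psi(A+e^{\ii\vt}TB)-\tfrac12\ip B{TB}+\frac12\int_0^1\E^*\ip{Q-B}{T(Q-B)}\,dt .
\end{equation}
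The last term is nonnegative.

\emph{Step 3: the upper bound.} Fix $\eta\in(0,1]$ and put $b=s^{-4}\eta^{-2}\ge1$. For $0\le t<1$ let
\[
g(t,B)=L\big(t,\eta I+(1-t)TB\big)-\frac{1-t}2\ip B{TB},\qquad G(t)=\max_{B:\,TB\ge0}g(t,B).
\]
The function $g$ depends on $B$ only through $TB$, and $L$ grows at most logarithmically. Hence the maximum is attained, with $TB$ bounded locally uniformly in $t$. Consequently $G$ is locally Lipschitz, and for almost every $t$ we have $G'(t)=\partial_tg(t,B)$ at a maximizer $B$.

Fix a maximizer and write $\bar Q=\E^*[Q]$. Every direction $C\ge0$ is feasible, so $\ip{T\bar Q-TB}C\le0$ for all such $C$. Thus $TB\ge T\bar Q>0$. The maximizer is therefore interior, and $TB=T\bar Q$. Let $E_j$ be an orthonormal eigenbasis of $T$, and put $v_j=\Var^*\ip Q{E_j}$. By \eqref{HJ},
\[
\partial_tg(t,B)=\tfrac12\E^*\ip{Q-\bar Q}{T(Q-\bar Q)}=\tfrac12\sum_j\tau_jv_j .
\]
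We have $\|R\|_{\rm op}\le(s\eta)^{-1}$, and hence $\sum_jv_j\le\E^*\|Q\|^2\le bN$. For the same reason, the second derivative of $\log\Psi$ along $e^{\ii\vt}E_j$ is at most $b$ in absolute value. The second-order condition at the maximizer, in the direction $E_j$, now gives
\[
(1-t)^2\tau_j^2(v_j-b)\le(1-t)\tau_j,\qquad\text{so that}\qquad\tau_jv_j\le\frac{2b}{1-t}.
\]
By H\"older's inequality,
\[
\sum_j\tau_jv_j\le\Big(\frac{2b}{1-t}\Big)^{1/3}\Big(\sum_j\tau_j^2\Big)^{1/3}\Big(\sum_jv_j\Big)^{2/3}\le\Big(\frac{2q}{1-t}\Big)^{1/3}bN.
\]
Integration gives $G(t)\le G(0)+bNq^{1/3}$ for all $t<1$. Also $G(t)\ge g(t,0)=L(t,\eta I)$, and $L(1,\eta I)\ge\log\E[\Psi(A+H)]$ because $Q>0$. Therefore
\[
\log\E[\Psi(A+H)]\le G(0)+bNq^{1/3}.
\]

At $t=0$ the matrix $Q$ is deterministic, and we may take the maximizer to be $B=Q>0$. Put $Y=\eta I+TB$, and let $\tilde a_j$ be the eigenvalues of $Y^{-1/2}AY^{-1/2}$. Then
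\[
\frac{(\tr B)^2}N\le\ip B{TB}\le\ip QY=\sum_j|e^{\ii\vt}+\tilde a_j|^{-2}\le\frac N{s^2}.
\]
Using $B+\eta I$ in \eqref{S}, we obtain
\[
G(0)\le S_\vt(A)+\eta\tr B+\eta^2N/2\le S_\vt(A)+2N\eta/s .
\]
The choice $\eta=q^{1/9}$ completes the proof.
\end{proof}

\section{Stationary Gaussian Random Fields on Euclidean Space}\label{sec:stationary}

Let $X$ be as in the Introduction, and write $H=\nabla^2X(0)$. If $\nu$ is the spectral measure of $X$, then $\E[H_{ij}H_{kl}]=\int y_iy_jy_ky_l\,\nu(dy)$, so $H$ is spectral. Moreover $\E[X(0)H]=-\La$, and $\nabla X(0)$ is independent of $(X(0),H)$. By the Kac--Rice formula \cite[Chapter 6]{AW}, the heights of the critical points of index $k$ in the unit cube have intensity
\begin{equation}\label{KR}
f_k(x)=\frac{\phi(x)\,\E[D_k(H)\mid X(0)=x]}{(2\pi)^{N/2}\sqrt{\det\La}}.
\end{equation}
Thus $\E[\mu_k]=\int f_k$, and $h_k=f_k/\E[\mu_k]$ is the height density studied in \cite{CS18}. The law of $H$ may be degenerate.

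Say that $X$ is in \emph{normal position} if $H$ is normalized.

\begin{lemma}\label{Lem:position}
A linear change of the parameter, unique up to an orthogonal map, puts $X$ in normal position. In that position $\omega^N=(\det\La)^{-1/2}$ and $\|\La\|\le1$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\ip B\La^2\le\Var\ip BH=\ip B{TB}$. Hence the minimum in \eqref{omega} is attained. At a minimizer, $TB$ is a positive multiple of $B^{-1}$. For a suitable $r>0$, the field $X(rB^{1/2}t)$ therefore has $TI=I$.

Conversely, if $TI=I$ and $\det B=1$, then $\ip B{TB}\ge(\tr B)^2/N\ge N$, with equality only for $B=I$. This gives uniqueness and the value of $\omega$. Finally, $\|\La\|^4\le\ip\La{T\La}\le\|\La\|^2$.
\end{proof}

Replacing $X(t)$ by $X(Ct)$ multiplies both $f_k$ and $\omega^N$ by $|\det C|$, so normal position is no restriction. We define $q$ by \eqref{q} in this position, and likewise
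\[
\gamma=\tr\La/\sqrt N=-{\rm Corr}(X,\Delta X)\in(0,1].
\]

\subsection{Expected Number and Height Distribution in Every Dimension}

We begin with an exact expression for the total count. For a unit vector $v$, let $\Sigma_v=\Cov(Hv)$, and let $H_v$ be the compression of $H$ to $v^\perp$.

\begin{proposition}\label{Prop:exact}
If $H$ has a density, then
\[
\E[\mu]=\frac1{N(2\pi)^N\sqrt{\det\La}}\int_{\Sph^{N-1}}\frac{v^T\Sigma_vv}{\sqrt{\det\Sigma_v}}\;\E\big[(\det H_v)^2\mid Hv=0\big]\,dv .
\]
\end{proposition}

By Wick's formula, the integrand is an explicit algebraic function of $v$.

\begin{proof}
The density $p$ of $H$ satisfies $Mp(M)=-T\nabla p(M)$. By homogeneity of the determinant,
\[
N\,\E|\det H|=-\int\ip{\nabla p}{T\nabla|\det|}\,dM .
\]
The vector field $T\nabla\det$ is divergence free by \eqref{null}. Integration by parts leaves only the jump across $\{\det M=0\}$. Matrices of corank at least two form a set of codimension three and do not contribute. At a matrix with kernel $\R v$, the unit normal is $vv^T$ and the jump is $2|\det M_v|\,v^T\Sigma_vv$.

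The parameterization of this hypersurface by $(v,M_v)$ is two-to-one and has Jacobian $2^{(N-1)/2}|\det M_v|$. Also $2^{(N-1)/2}p(M)$ is the joint density of $(Hv,H_v)$ at $(0,M_v)$. Since $Hv$ has density $(2\pi)^{-N/2}(\det\Sigma_v)^{-1/2}$ at zero, the result follows from \eqref{KR}.
\end{proof}

For $X$ in normal position, let $\ell_1,\dots,\ell_N$ be the eigenvalues of $\La$. With independent standard Gaussian coefficients, define
\[
X^\circ(t)=\sqrt{1-\|\La\|^2}\;\xi_0+\sum_{j=1}^N\ell_j\Big(\xi_j\cos\frac{t_j}{\sqrt{\ell_j}}+\xi'_j\sin\frac{t_j}{\sqrt{\ell_j}}\Big).
\]
This field has unit variance and gradient covariance ${\rm diag}(\ell_j)$. Its Hessian is diagonal with independent standard entries. Let $f_k^\circ$ denote its intensities \eqref{KR}.

\begin{theorem}\label{Thm:bounds}
Let $X$ be a centered, unit-variance, stationary Gaussian field on $\R^N$, with $C^3$ paths and nondegenerate gradient. Let $0\le k\le N$.

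(i) We have
\[
\frac{\omega^N}{(2\pi N)^{N/2}}\int_{z_k}^{z_{k+1}}|\He_N(x)|\phi(x)\,dx\ \le\ \E[\mu_k]\ \le\ \binom Nk\Big(\frac\omega{2\pi}\Big)^N .
\]
The upper bound is attained if and only if the spectral measure is carried by $N$ lines through the origin.

(ii) For $z_k<x<z_{k+1}$, we have $f_k(x)\ge(2\pi)^{-N/2}\sqrt{\det\La}\,|\He_N(x)|\phi(x)$.

(iii) In normal position, $\int e^{\beta x}f_k(x)\,dx\le\int e^{\beta x}f_k^\circ(x)\,dx$ for all $\beta\in\R$. If in addition $\La$ is a multiple of $I$, then $f_k(x)\le f_k^\circ(x)$ for every $x$.
\end{theorem}

\begin{proof}
(i) In normal position, $\E[\mu_k]=(2\pi)^{-N/2}\omega^N\E[D_k(H)]$. Theorem \ref{Thm:diag} bounds the last expectation by $\binom Nk(\E Z_+)^N=\binom Nk(2\pi)^{-N/2}$.

If equality holds, then $H$ is diagonal after a rotation. Thus $\int y_i^2y_j^2\,d\nu=0$ for $i\ne j$, and $\nu$ is carried by the axes. Conversely, suppose $\nu$ is carried by $N$ lines. They span $\R^N$, since $\La$ is invertible. A linear change makes $H$ diagonal with independent standard entries, and equality follows.

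For the lower bound, put $Z=-\tr H/\sqrt N$ and $W=\sqrt NH+ZI$. Since $TI=I$, the variable $Z$ is standard and independent of $W$. Now integrate Lemma \ref{Lem:hermite} against the law of $Z$.

(ii) Choose coordinates with $\La=I$. Then $W=H+X(0)I$ is independent of $X(0)$, and Lemma \ref{Lem:hermite} applies.

(iii) A Gaussian change of measure gives
\begin{equation}\label{tilt}
\E\big[e^{\beta X(0)}D_k(H)\big]=e^{\beta^2/2}\,\E[D_k(H-\beta\La)].
\end{equation}
The first claim is therefore Theorem \ref{Thm:diag} with $A=-\beta\La$. If $\La$ is a multiple of $I$, then $X(0)+\gamma\tr H/\sqrt N$ is independent of $H$ and has variance $1-\gamma^2$. For bounded continuous $w\ge0$, it follows that $\E[w(X(0))\mid H]=\tilde w(\tr H)$, with the same function $\tilde w$ for $X$ and $X^\circ$. Theorem \ref{Thm:diag} gives $\int wf_k\le\int wf_k^\circ$. Both intensities are continuous, so $f_k\le f_k^\circ$.
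\end{proof}

\begin{example}
Let $N=3$ and measure counts in units of $(\omega/2\pi)^3$. Every stationary field has on average between $0.53$ and $1$ local maxima per unit volume, and between $1.74$ and $3$ saddles of each index. The isotropic values \cite{BBKS} are about $0.77$ and $2.36$.
\end{example}

\begin{example}
Suppose $\Delta X=-r^2X$ and $\La=r^2I/N$. This includes the boundary case of \cite{CS18} and the Gaussian Laplace eigenfunctions on the cubic torus. Here $TI=r^2\La$, so $\omega=r$ and $\gamma=1$. Among all such waves, the sum of $N$ orthogonal plane waves has the most critical points of every index at every height.
\end{example}

\subsection{The High-Dimensional Case}

\begin{theorem}\label{Thm:high}
Let $X$ be as in Theorem \ref{Thm:bounds}, in normal position. For $\vt\in(0,\pi)$ and $\beta\in\R$,
\begin{equation}\label{gen}
\sum_{k=0}^Ne^{-\pi k\cot\vt}\int e^{\beta x}f_k(x)\,dx=\Big(\frac\omega{\sqrt{2\pi}}\Big)^N\exp\Big\{\frac{\beta^2}2+S_\vt(-\beta\La)+N\varepsilon\Big\},
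\end{equation}
where $0\le\varepsilon\le3q^{1/9}/\sin^4\vt$. Moreover, for an absolute constant $c_0>0$,
\begin{equation}\label{total}
c_0q^5\le\frac1N\log\E[\mu]-\log\frac\omega{\sqrt{2\pi e}}\le3q^{1/9}.
\end{equation}
\end{theorem}

\begin{proof}
Formula \eqref{gen} follows from \eqref{KR}, \eqref{tilt} and Theorem \ref{Thm:var}. Take $\beta=0$ and $\vt=\pi/2$. Lemma \ref{Lem:scalar} gives $S_{\pi/2}(0)\le-N/2$, which proves the upper bound in \eqref{total}. The lower bound is Lemma \ref{Lem:gain}.
\end{proof}

This completes the proof of \eqref{intro}. For $\alpha\in[0,1]$, let $x_\alpha\in[-2,2]$ be the $\alpha$-quantile of the semicircle density $\sqrt{4-x^2}/(2\pi)$.

\begin{corollary}\label{Cor:BD}
For each $N$, let $X^{(N)}$ be a field on $\R^N$ as in Theorem \ref{Thm:bounds}, with parameters $\omega_N$, $\gamma_N$ and $q_N$. The following are equivalent.

(a) $q_N\to0$.

(b) For every $\alpha\in[0,1]$ and every sequence $k=k_N$ with $k/N\to\alpha$,
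\begin{equation}\label{BDlaw}
\E[\mu_k]=\Big(\frac{\omega_N}{\sqrt{2\pi e}}\Big)^N\exp\Big\{-\frac{Nx_\alpha^2}4+o(N)\Big\}.
\end{equation}
When they hold, the height distribution satisfies, for every $\delta>0$,
\[
\int_{|x/\sqrt N-\gamma_Nx_\alpha|>\delta}h_k(x)\,dx\le e^{-N\delta^2/18+o(N)}.
\]
\end{corollary}

For isotropic fields, \eqref{BDlaw} is the law found by Bray and Dean \cite{BD}. The case $k=N$ shows that local maxima have height $(2\gamma_N+o(1))\sqrt N$.

\begin{proof}
Assume (a). Write $x_\alpha=-2\cos\vt_0$ with $\vt_0\in[0,\pi]$, so that $\pi\alpha=\vt_0-\sin\vt_0\cos\vt_0$. Keep only the $k$-th term in \eqref{gen}, and take $\beta=r\sqrt N$. The matrix $A=-\beta\La$ has $\tr A=-r\gamma_NN$ and $\|A\|^2\le r^2N$. For fixed $\vt$ and $r$, Lemma \ref{Lem:scalar} gives
\[
\frac1N\log\int e^{r\sqrt Nx}f_k(x)\,dx-\log\frac{\omega_N}{\sqrt{2\pi e}}\le(\pi\alpha-\vt)\cot\vt-2r\gamma_N\cos\vt+\frac92r^2+o(1).
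\]
Let $\vt\to\vt_0$ after $N\to\infty$. Then $(\pi\alpha-\vt)\cot\vt\to-\cos^2\vt_0$, also when $\vt_0$ is $0$ or $\pi$. The right side may thus be replaced by
\[
-x_\alpha^2/4+r\gamma_Nx_\alpha+9r^2/2+o(1).
\]
With $r=0$ this is the upper bound in \eqref{BDlaw}. The lower bound follows from Theorem \ref{Thm:bounds}(i) and Lemma \ref{Lem:lobe}. Markov's inequality with $r=\pm\delta/9$ gives the statement about heights.

Assume (b), and apply it along subsequences to an index maximizing $\E[\mu_k]$. The middle expression in \eqref{total} then has upper limit at most zero, so $q_N\to0$.
\end{proof}

\begin{example}
Isotropic fields have $q=3/(N+2)$. By \eqref{total}, the constant $\sqrt{2\pi e}$ in \eqref{intro} is therefore optimal. For a separable covariance $\prod_j\rho(t_j)$ with $\rho$ fixed, $q=O(1/N)$. Finally, let $X$ be a sum of $n$ plane waves with equal variances and wavelengths. Suppose their unit directions satisfy $\sum_ju_ju_j^T=(n/N)I$. Then \eqref{q} gives
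\[
\frac Nn\le q\le\frac Nn+\max_{i\ne j}(u_i^Tu_j)^2 .
\]
For nearly orthogonal directions, \eqref{BDlaw} thus holds exactly when $n/N\to\infty$, although the Hessian ranges over a space of dimension at most $n$.
\end{example}

\section{Peak Heights of Gaussian Random Fields on Manifolds}\label{sec:manifold}

We now drop stationarity. Let $X$ be a centered, unit-variance Gaussian field on an $N$-dimensional manifold, with $C^3$ paths and nondegenerate gradient. The covariance of the gradient defines a Riemannian metric. Fix a point and an orthonormal frame there.

We use the following facts from \cite[Section 12.2]{AT}. The covariant Hessian is independent of the gradient. It equals $-(XI+W)$, where $W$ is a centered Gaussian matrix independent of $X$. For orthonormal vectors $e,e'$, the sectional curvature is
\begin{equation}\label{gauss}
K(e,e')=1+\E\big[W(e,e)W(e',e')-W(e,e')^2\big].
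\end{equation}
The height of a local maximum at the given point has tail distribution \cite{CS15}
\[
F(u)=\frac{\int_u^\infty m(x)\phi(x)\,dx}{\int_\R m(x)\phi(x)\,dx},\qquad m(x)=\E[D_0(xI+W)].
\]

\begin{theorem}\label{Thm:peak}
Let $a>0$ be such that all sectional curvatures at the point are at least $1-a^2$. Then $m(x)/\He_N(x/a)$ is nonincreasing on $(az_N,\infty)$. Consequently, for $u\ge v\ge az_N$,
\begin{equation}\label{peak}
\frac{F(u)}{F(v)}\le\frac{\int_u^\infty\He_N(x/a)\phi(x)\,dx}{\int_v^\infty\He_N(x/a)\phi(x)\,dx}.
\end{equation}
\end{theorem}

\begin{proof}
For the monotonicity we may replace $W$ by $W/a$ and assume $a=1$. Let $G=W'+ZI$, where $W'$ is a copy of $W$ and $W,W',Z$ are independent. By \eqref{gauss}, $\E[G_{ii}G_{jj}-G_{ij}^2]\ge0$ for $i\ne j$ in every orthonormal basis. We claim that
\begin{equation}\label{sub}
\E[D_0(A+sG)]\ge D_0(A)\qquad\text{for all symmetric $A$ and $s>0$}.
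\end{equation}
Only $A>0$ needs proof. Run a Brownian motion with the covariance of $G$ from $A$, and stop it when it leaves the positive definite cone. At a matrix with eigenvalues $\la_j>0$, the drift of the determinant, computed in an eigenbasis, is
\[
\sum_{i<j}\E[G_{ii}G_{jj}-G_{ij}^2]\prod_{l\ne i,j}\la_l\ \ge\ 0 .
\]
The stopped determinant is thus a submartingale, and it vanishes on exit. Evaluating it at time $s^2$ proves \eqref{sub}.

Apply \eqref{sub} with $A=xI+W$ and $1+s^2=e^{2t}$, and take expectations. By homogeneity,
\[
m(x)\le e^{Nt}\,\E\big[m\big(e^{-t}x+\sqrt{1-e^{-2t}}\,Z\big)\big].
\]
Letting $t\downarrow0$ gives $m''-xm'+Nm\ge0$ in the sense of distributions. The polynomial $\He_N$ solves the corresponding equation. On $(z_N,\infty)$, the ratio $r=m/\He_N$ therefore satisfies
\[
(\phi\He_N^2\,r')'=\phi\He_N\,(m''-xm'+Nm)\ge0 .
\]
So $\phi\He_N^2r'$ is nondecreasing. If it were positive somewhere, then $r$ would grow faster than every polynomial. This is impossible, since $m$ has polynomial growth. Hence $r'\le0$.

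For general $a$, put $r(x)=m(x)/\He_N(x/a)$. For $u>v$, monotonicity gives
\[
\int_u^\infty m\phi\le r(u)\int_u^\infty\He_N(x/a)\phi,\qquad\int_v^um\phi\ge r(u)\int_v^u\He_N(x/a)\phi .
\]
These two inequalities imply \eqref{peak}.
\end{proof}

\begin{corollary}\label{Cor:peak}
Let $X$ be stationary, or more generally have nonnegative sectional curvature at the point. If $v$ exceeds all zeros of $\He_{N-1}$ and $u\ge v$, then $F(u)/F(v)$ is at most \eqref{pvalue}.
\end{corollary}

\begin{proof}
A stationary field induces a flat metric. Take $a=1$ and use $\int_u^\infty\He_N\phi=\He_{N-1}(u)\phi(u)$. This settles the case $v\ge z_N$. If $v<z_N$, then by interlacing $\He_{N-1}\phi$ is positive and increasing on $[v,z_N]$. For $u\le z_N$, \eqref{pvalue} is therefore at least one. For $u>z_N$, use $F(u)/F(v)\le F(u)/F(z_N)$ and the case $v=z_N$.
\end{proof}

\begin{example}
For every stationary field on $\R^3$ and all $u\ge v>1$,
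\[
\frac{F(u)}{F(v)}\le\frac{u^2-1}{v^2-1}\,e^{-(u^2-v^2)/2}.
\]
No spectral moment has to be estimated. The threshold cannot be lowered, because the right side is negative for $|v|<1<u$.
\end{example}

\section{Discussion}\label{sec:discussion}

The arguments above use the symmetry of the fourth spectral moments in place of an eigenvalue density. They identify the fields with the most critical points in every dimension, and those with the fewest on the exponential scale. They do not give a closed formula for each index in a fixed dimension.

Two extremal questions remain open. First, we conjecture that isotropic fields minimize $\E[\mu_k]/\omega^N$ for each fixed $N$. Theorem \ref{Thm:bounds} and Corollary \ref{Cor:BD} prove this only up to a factor $e^{o(N)}$. Second, we do not know whether the pointwise inequality $f_k\le f_k^\circ$ holds when $\La$ is not a multiple of the identity in normal position.

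\section{Appendix}

\begin{lemma}\label{Lem:scalar}
If $H$ is normalized, then $S_\vt(A)\le-N(\frac12+\vt\cot\vt)+2\cos\vt\,\tr A+4\|A\|^2$.
\end{lemma}

\begin{proof}
Put $Y=TB$, so that $\ip B{TB}\ge\|Y\|^2$. Triangularize $A+e^{\ii\vt}Y$ in a unitary basis. Its eigenvalues are $a_j+e^{\ii\vt}y_j$, where $a_j\in\R$ and $y_j\ge0$ are the diagonal entries of $A$ and $Y$ in that basis. We have $\sum a_j=\tr A$, $\sum a_j^2\le\|A\|^2$ and $\sum y_j^2\le\|Y\|^2$. It therefore suffices to show, for $\zeta=a+e^{\ii\vt}y$ with $y\ge0$ and $\delta=\vt-\arg\zeta$, that
\begin{equation}\label{scalar}
\log|\zeta|+\delta\cot\vt+\frac{1-y^2}2\le2a\cos\vt+4a^2 .
\end{equation}
The derivative of the left side in $y$ is $y(|\zeta|^{-2}-1)$. At its maximum over $y$, one of two cases occurs.

In the first case $y=0$ and $|a|\ge1$. Then $\delta$ is $\vt$ or $\vt-\pi$, so $\delta\cot\vt\le1$. The left side of \eqref{scalar} is at most $|a|+\frac12$, and the right side is at least $2a^2$.

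In the second case $|\zeta|=1$ and $\partial_y|\zeta|\ge0$. Then $\sin\delta=a\sin\vt$ and $\cos\delta=y+a\cos\vt\ge0$. For $|\delta|\le\pi/2$, we have $|\delta-\sin\delta|\le\sin^2\delta$ and $1-\cos\delta\le|\sin\delta|$. Hence
\[
\delta\cot\vt\le a\cos\vt+a^2,\qquad\frac{1-y^2}2\le\frac{\sin^2\delta}2+a\cos\vt\cos\delta\le a\cos\vt+\frac32a^2 .
\]
Adding these proves \eqref{scalar}.
\end{proof}

\begin{lemma}\label{Lem:gain}
If $H$ is normalized, then $\log\E|\det H|\ge-N/2+c_0Nq^5$ for an absolute constant $c_0>0$.
\end{lemma}

\begin{proof}
Below, $c$ and $C$ are positive absolute constants. Apply \eqref{sumrule} with $\vt=\pi/2$, $A=0$ and $B=I$. With $y=1-t$ and $Q=y(y^2+tH^2)^{-1}$, it reads
\begin{equation}\label{gain}
\log\E|\det H|+\frac N2=\frac12\int_0^1\int\E^*(u^TQu-1)^2\,\sigma(du)\,dt .
\end{equation}
The weight defining $\E^*$ is $e^{\tr f(H)}$, where $f(x)=\frac12\log(y^2+tx^2)$. Take $t\le1/4$, so that $|f''|\le1/2$. Write $H=T^{1/2}\xi$, with $\xi$ standard Gaussian in the space of symmetric matrices. Since $T$ is a contraction, the reweighted law of $\xi$ has an even density $e^{-V}$ with $\frac12\le\nabla^2V\le\frac32$.

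Harg\'e's inequality \cite{Harge} states that a centered law with a log-concave density relative to a centered Gaussian law is dominated by the latter on convex functions. Thus
\[
\E^*\tr H^8\le16\,\E\tr H^8\le16\cdot105\,N,
\]
where the last step is Theorem \ref{Thm:diag} for the pair-convex function $\sum_j\la_j^8$.

Let $v(u)=\Var(u^THu)$ under the original law, and suppose $v(u)>0$. Then $u^THu/\sqrt{v(u)}$ is a coordinate of $\xi$ in some orthonormal basis. Given the other coordinates, $|Hu|^2$ is a quadratic polynomial in this one, with leading coefficient at least $v(u)$. The reweighted conditional density of this coordinate is at most one, because $\nabla^2V\le\frac32$. A monic quadratic lies in $[-\epsilon,\epsilon]$ on a set of length at most $4\sqrt\epsilon$. Hence $\Var^*|Hu|^2\ge c\,v(u)^2$. Also $\int v\,d\sigma=qN$, so $\int v^2d\sigma\ge q^2N$.

Finally,
\[
\big|u^TQu-y^{-1}+ty^{-3}|Hu|^2\big|\le Ct^2\,u^TH^4u,\qquad\int(u^TH^4u)^2d\sigma\le\tr H^8 .
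\]
The inner integral in \eqref{gain} is therefore at least $N(cq^2t^2-Ct^4)$ for $t\le1/4$. Integrate from $0$ to a small multiple of $q$, and discard the rest of the integral, which is nonnegative.
\end{proof}

\begin{lemma}\label{Lem:lobe}
If $k/N\to\alpha\in[0,1]$, then
\[
N^{-N/2}\int_{z_k}^{z_{k+1}}|\He_N|\,\phi\ \ge\ \exp\Big\{-\frac N2-\frac{Nx_\alpha^2}4+o(N)\Big\}.
\]
\end{lemma}

\begin{proof}
A primitive of $\He_N\phi$ is $-\He_N'\phi/N$. It alternates in sign at the zeros $z_j$ and vanishes at infinity. If $z$ is a finite endpoint of the interval, the integral is thus at least $N^{-1}\phi(z)\prod_{z_j\ne z}|z-z_j|$.

It is classical that the points $z_j/\sqrt N$ lie in $[-2,2]$, are at least $1/N$ apart, and have the semicircle law as their limiting distribution. In particular $z/\sqrt N\to x_\alpha$. The separation makes the logarithm uniformly integrable. Hence $N^{-1}\sum_{z_j\ne z}\log(|z-z_j|/\sqrt N)$ converges to the logarithmic potential of the semicircle law at $x_\alpha$, which is $x_\alpha^2/4-1/2$. Since $\phi(z)=e^{-Nx_\alpha^2/2+o(N)}$, the claim follows.
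\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AT} Adler, R. J. and Taylor, J. E. (2007). {\it Random Fields and Geometry}. Springer, New York.

\bibitem{AD} Aza\"is, J.-M. and Delmas, C. (2022). Mean number and correlation function of critical points of isotropic Gaussian fields and some results on GOE random matrices. {\it Stoch. Process. Appl.}, {\bf 150}, 411--445.

\bibitem{AW} Aza\"is, J.-M. and Wschebor, M. (2009). {\it Level Sets and Extrema of Random Processes and Fields}. Wiley, Hoboken.

\bibitem{Ball} Ball, K. (1991). Volume ratios and a reverse isoperimetric inequality. {\it J. London Math. Soc.}, {\bf 44}, 351--359.

\bibitem{BBH} Bandeira, A. S., Boedihardjo, M. T. and van Handel, R. (2023). Matrix concentration inequalities and free probability. {\it Invent. Math.}, {\bf 234}, 419--487.

\bibitem{BBKS} Bardeen, J. M., Bond, J. R., Kaiser, N. and Szalay, A. S. (1986). The statistics of peaks of Gaussian random fields. {\it Astrophys. J.}, {\bf 304}, 15--61.

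\bibitem{BBM} Ben Arous, G., Bourgade, P. and McKenna, B. (2022). Exponential growth of random determinants beyond invariance. {\it Probab. Math. Phys.}, {\bf 3}, 731--789.

\bibitem{BD} Bray, A. J. and Dean, D. S. (2007). Statistics of critical points of Gaussian fields on large-dimensional spaces. {\it Phys. Rev. Lett.}, {\bf 98}, 150201.

\bibitem{Cheng} Cheng, D. (2023). On local maxima of smooth Gaussian nonstationary processes and stationary planar fields with trends. arXiv:2307.01974.

\bibitem{CS15} Cheng, D. and Schwartzman, A. (2015). Distribution of the height of local maxima of Gaussian random fields. {\it Extremes}, {\bf 18}, 213--240.

\bibitem{CS17} Cheng, D. and Schwartzman, A. (2017). Multiple testing of local maxima for detection of peaks in random fields. {\it Ann. Statist.}, {\bf 45}, 529--556.

\bibitem{CS18} Cheng, D. and Schwartzman, A. (2018). Expected number and height distribution of critical points of smooth isotropic Gaussian random fields. {\it Bernoulli}, {\bf 24}, 3422--3446. arXiv:1511.06835.

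\bibitem{CYC} Cheng, D., Yu, Z. and Cao, G. (2026). Peak intensities of general Gaussian fields on Riemannian surfaces: trace reduction, singular jet laws, and stability. arXiv:2611.39175.

\bibitem{CWFF} Chumbley, J., Worsley, K., Flandin, G. and Friston, K. (2010). Topological FDR for neuroimaging. {\it NeuroImage}, {\bf 49}, 3057--3064.

\bibitem{F04} Fyodorov, Y. V. (2004). Complexity of random energy landscapes, glass transition, and absolute value of the spectral determinant of random matrices. {\it Phys. Rev. Lett.}, {\bf 92}, 240601.

\bibitem{Gurvits} Gurvits, L. (2004). Classical complexity and quantum entanglement. {\it J. Comput. System Sci.}, {\bf 69}, 448--484.

\bibitem{Harge} Harg\'e, G. (2004). A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. {\it Probab. Theory Related Fields}, {\bf 130}, 415--440.

\bibitem{KMI} Kuriki, S., Matsubara, T. and Iso, S. (2026). Expected number density of critical points of smooth Gaussian random fields in arbitrary dimensions. arXiv:2607.23903.

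\bibitem{LS} Lewis, A. S. and Sendov, H. S. (2001). Twice differentiable spectral functions. {\it SIAM J. Matrix Anal. Appl.}, {\bf 23}, 368--386.

\bibitem{LH} Longuet-Higgins, M. S. (1957). The statistical analysis of a random, moving surface. {\it Philos. Trans. Roy. Soc. London Ser. A}, {\bf 249}, 321--387.

\bibitem{MS} Mai, T. and Speicher, R. (2024). Fuglede--Kadison determinants of matrix-valued semicircular elements. Preprint.

\bibitem{MSS} Marcus, A. W., Spielman, D. A. and Srivastava, N. (2022). Finite free convolutions of polynomials. {\it Probab. Theory Related Fields}, {\bf 182}, 807--848.

\bibitem{Mourrat} Mourrat, J.-C. (2021). Nonconvex interactions in mean-field spin glass models. {\it Probab. Math. Phys.}, {\bf 2}, 281--339.

\bibitem{Rice} Rice, S. O. (1945). Mathematical analysis of random noise. {\it Bell System Tech. J.}, {\bf 24}, 46--156.

\bibitem{Sverak} \v Sver\'ak, V. (1992). New examples of quasiconvex functions. {\it Arch. Rational Mech. Anal.}, {\bf 119}, 293--300.

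\bibitem{Tropp} Tropp, J. A. (2018). Second-order matrix concentration inequalities. {\it Appl. Comput. Harmon. Anal.}, {\bf 44}, 700--736.

\end{thebibliography}

\end{document}
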